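# Tuza's bound for weak Bollobás systems is sharp up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(a,b)$ be the largest number of pairs $(A_i,B_i)$ of disjoint sets with $|A_i|=a$ and $|B_i|=b$ such that, for all $i\ne j$, at least one of $A_i\cap B_j$ and $A_j\cap B_i$ is nonempty. Tuza proved in 1987 that $m(a,b)\le (a+b)^{a+b}/(a^ab^b)$, while the known constructions have size $O\big(\binom{a+b}{a}\big)$. We prove that Tuza's bound is sharp up to an absolute constant factor, for all $a$ and $b$. In particular, $m(n,n)=\Theta(4^n)$. More generally, for every fixed $d$ we determine the order of magnitude of the largest weak Bollobás system of $d$-tuples of any given type.

## 1. Introduction

A *$d$-tuple* is a sequence $A=(A^{(1)},\dots,A^{(d)})$ of pairwise disjoint finite sets. Its *type* is $(|A^{(1)}|,\dots,|A^{(d)}|)$. Write $A\to B$ if $A^{(r)}\cap B^{(s)}\neq\emptyset$ for some $r<s$. A family $A_1,\dots,A_m$ of $d$-tuples is

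- a *Bollobás system* if $A_i\to A_j$ for all $i\ne j$;
- a *skew Bollobás system* if $A_i\to A_j$ for all $i<j$;
- a *weak Bollobás system* if $A_i\to A_j$ or $A_j\to A_i$ for all $i\neq j$.

See [4, 6] for these notions and for their nonuniform theory. The basic question is how large such a system can be when all its members have the same type $(a_1,\dots,a_d)$. Put $n=a_1+\dots+a_d$.

For Bollobás systems and skew Bollobás systems the answer is $\binom{n}{a_1,\dots,a_d}$. For $d=2$ this is due to Bollobás [1] and, in the skew case, to Frankl [5] and Kalai [7]. For general $d$ it is due to Yue [13].

The weak case has remained open, even for pairs. Let $m(a_1,\dots,a_d)$ be the maximum size of a weak Bollobás system of type $(a_1,\dots,a_d)$. Tuza [10, 11] proved that
$$m(a_1,\dots,a_d)\le \frac{n^n}{a_1^{a_1}\cdots a_d^{a_d}}.$$
For $d=2$ this exceeds $\binom{a+b}{a}$ by a factor of order $\sqrt{\min(a,b)}$. The best previous lower bounds for pairs that we know of are the following.

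- Tuza [10] showed that $m(a,1)=2a+1$.
- Király, Nagy, Pálvölgyi and Visontai [8] proved $m(a,b)\ge(2-o(1))\binom{a+b}{a}$ as $a,b\to\infty$. They also showed that $m(2,2)=10$, and that Tuza's bound is optimal for a fractional relaxation.
- Wagner [12] showed by computer that $m(4,4)>2\binom84$, answering a question from [8].
- Interval packings in the Boolean lattice (Engel [3], Dong and Mao [2]) give $m(a,b)\ge\binom{a+b+\lfloor b/a\rfloor}{a}$. This number is less than $e\binom{a+b}{a}$.

These results leave open whether $m(a,b)/\binom{a+b}{a}$ is bounded and, at the other extreme, whether $m(n,n)=o(4^n)$; see the discussion in [8]. We show that the answer to both questions is no.

**Theorem 1.** *For every $d\ge2$ there is $c_d>0$ such that, for all positive integers $a_1,\dots,a_d$ with sum $n$,*
$$m(a_1,\dots,a_d)\ \ge\ c_d\,\frac{n^n}{a_1^{a_1}\cdots a_d^{a_d}}.$$

Together with Tuza's bound and Stirling's formula, this determines the order of magnitude.

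**Corollary 2.** *If $a_d=\max_i a_i$, then*
$$m(a_1,\dots,a_d)=\Theta_d\!\left(\sqrt{a_1\cdots a_{d-1}}\;\binom{n}{a_1,\dots,a_d}\right).$$
*In particular, $m(a,b)=\Theta\big(\sqrt{\min(a,b)}\,\binom{a+b}{a}\big)$ uniformly in $a,b\geq1$, and $m(n,n)=\Theta(4^n)$.*

The last statement says that a constant fraction of a large enough Boolean cube can be covered by disjoint subcubes, each fixing exactly $n$ zeros and $n$ ones. If the subcubes are leaves of a decision tree, the fraction is only $O(n^{-1/2})$.

The number $m(1,\dots,1)$, with $n$ ones, is the parameter $\kappa(K_n)$ from the study of graph-different permutations by Körner, Malvenuto and Simonyi [9]. They used even permutations to show that $\kappa(K_n)\ge (n+1)!/2$.

**Corollary 3.** *The ratio $\kappa(K_n)/n!$ grows faster than every power of $n$.*

### Outline of the proof

Regard a tuple as a partial assignment of values in $[d]$ to the ground set. Divide the ground set into a row of $k$ blocks, and consider assignments that leave one block, the *hole*, unassigned. The freedom to move the hole multiplies the number of assignments by $k$.

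Suppose that two assignments of the same type have different holes and agree wherever both are defined. Then their sequences of block types differ only by exchanging the hole with one entry. If no entry is repeated too often, polylogarithmically many colours suffice to separate all such pairs (Section 4). Keeping one colour class gives a weak system and retains most of the factor $k$. Several rows with different block sizes can be used at once.

Every row loses a factor, and we must cover an unbounded number of scales. To stop the losses from accumulating, we construct *correctors*. A corrector is a complete partition into subcubes whose types all lie in a prescribed coset of a lattice. Using correctors for one lattice and a bounded number of rows, we hit any coset of a much coarser lattice with fairly good probability. Repeating until success gives correctors for the coarser lattice with the same constant (Section 5).

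## 2. Samplers

Fix $d\ge2$ and a probability vector $p=(p_1,\dots,p_d)$ with positive entries, of which $p_d$ is the largest. **No constant below depends on $p$.** For $z\in\mathbb Z^d$ write
$$\ell(z)=z_1+\dots+z_d,\qquad p^z=p_1^{z_1}\cdots p_d^{z_d}.$$

A *pattern* is a map $\alpha$ from a finite subset of a countable ground set to $[d]$. It corresponds to the $d$-tuple $(\alpha^{-1}(1),\dots,\alpha^{-1}(d))$. We denote its type by $\tau(\alpha)$ and call $p^{\tau(\alpha)}$ its *weight*. Two patterns *conflict* if they take different values at a point where both are defined. Thus a weak system is exactly a family of pairwise conflicting patterns. We allow countably infinite families.

Every weak system $\mathcal F$ satisfies Tuza's inequality
$$\sum_{\alpha\in\mathcal F}x^{\tau(\alpha)}\le1\qquad\text{for every probability vector }x. \tag{1}$$
Indeed, give the points independent random values with law $x$. The terms in (1) are then the probabilities of disjoint events.

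A *partition* is a weak system of total weight $1$. A *sampler* is a random partition $\mathcal P$. To *run* it, draw $\mathcal P$, and then draw $\alpha\in\mathcal P$ with probability equal to its weight. The *output* is $Z=\tau(\alpha)$, and the *length* is $T=\ell(Z)$. For every type $a$,
$$\mathbb P(Z=a)=p^a\;\mathbb E\,\big|\{\alpha\in\mathcal P:\tau(\alpha)=a\}\big|\le p^a\,m(a). \tag{2}$$
To prove Theorem 1 it therefore suffices to take $p=a/n$ and find a sampler with $\mathbb P(Z=a)\ge c_d$.

**Running samplers in succession.** We may run samplers one after another, each on new points. The previous outputs may determine which sampler comes next and when to stop. If the procedure stops almost surely, it defines a sampler whose output is the sum of the individual outputs.

To see this, draw the next partition independently for every possible history of patterns. For each terminated history, take the union of its patterns. Two such unions conflict at the first step where their histories differ, so they form a weak system. Its total weight is at most $1$ by (1) and has expectation $1$. Hence it equals $1$ almost surely.

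**Cost.** A nonnegative random variable $T$ has *cost at most $s$* if $\mathbb E\,e^{T/s}\le2$. In that case
$$\mathbb E\,T\le s,\qquad \mathbb P(T>ts)\le2e^{-t}.$$
If $T_1,T_2$ have costs at most $s_1,s_2$, then $T_1+T_2$ has cost at most $s_1+s_2$. This follows from convexity of the exponential function and needs no independence. The cost of a sampler means the cost of its length.

Tuza's inequality gives every sampler a version of Wald's exponential inequality.

**Lemma 4.** *For every sampler, every $i\in[d]$ and every $|\theta|\le1$,*
$$\mathbb E\exp\big(\theta(Z_i-p_iT)-\theta^2p_iT\big)\le1 .$$
*If $\mathbb E\,T<\infty$, then $\mathbb E\,Z_i\le2p_i\,\mathbb E\,T$.*

*Proof.* Let $\lambda=1+p_i(e^\theta-1)$, so that $\lambda\le\exp(p_i(\theta+\theta^2))$. Apply (1) with $x_i=p_ie^\theta/\lambda$ and $x_j=p_j/\lambda$ for $j\ne i$. This gives $\mathbb E[e^{\theta Z_i}\lambda^{-T}]\le1$, which implies the first claim. The second follows from Jensen's inequality with $\theta=1$. ∎

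We also need a standard estimate for the multinomial probabilities
$$\mu(y)=\frac{\ell(y)!}{y_1!\cdots y_d!}\,p^y\qquad(y\in\mathbb Z_{\ge0}^d).$$

**Lemma 5.** *Let $y\in\mathbb Z^d_{\ge0}$ and $t=\ell(y)\ge1$. Then*
$$\mu(y)\le C(d)\prod_{i<d}(1+p_it)^{-1/2}.$$
*If $|y_i-p_it|\le A\sqrt{p_it}$ for all $i<d$, then also*
$$\mu(y)\ge c(d,A)\prod_{i<d}(1+p_it)^{-1/2},\qquad\text{where } c(d,A)>0.$$

*Proof.* Put $\pi_\lambda(j)=e^{-\lambda}\lambda^j/j!$. By Stirling's formula, $\pi_\lambda(j)$ is within absolute constant factors of $(1+j)^{-1/2}e^{-h}$, where
$$0\le h=j\log(j/\lambda)-j+\lambda\le (j-\lambda)^2/\lambda .$$
Since $\pi_\lambda$ is maximal at $\lfloor\lambda\rfloor$, we have $\pi_\lambda(j)=O((1+\lambda)^{-1/2})$ for all $j$. If $|j-\lambda|\le A\sqrt\lambda$, we also have $\pi_\lambda(j)=\Omega_A((1+\lambda)^{-1/2})$. Now use the identity
$$\mu(y)=\frac{\pi_{p_dt}(y_d)}{\pi_t(t)}\prod_{i<d}\pi_{p_it}(y_i).$$
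The first factor is $O_d(1)$ because $p_d\ge1/d$. Under the additional hypothesis, $|y_d-p_dt|\le dA\sqrt{p_dt}$, so this factor is also $\Omega_{d,A}(1)$. ∎

## 3. Lattices and correctors

A *scale* is a number $D\in\{1,2,4,8,\dots\}$. For $i<d$, let $q_i(D)$ be the largest power of two not exceeding $\max(1,\sqrt{p_iD})$. Define
$$\Lambda_D=\{z\in\mathbb Z^d:\ D\mid \ell(z),\ \text{ and } q_i(D)\mid z_i\text{ for all }i<d\}.$$
The map $z\mapsto(z_1,\dots,z_{d-1},\ell(z))$ is an automorphism of $\mathbb Z^d$. Hence $\Lambda_D$ has index
$$V(D)=D\prod_{i<d}q_i(D).$$
We have $\Lambda_1=\mathbb Z^d$ and $q_i(2D)\in\{q_i(D),2q_i(D)\}$. So for scales $D\le D'$,
$$\Lambda_{D'}\subseteq\Lambda_D,\qquad D'/D\le V(D')/V(D)\le (D'/D)^d. \tag{3}$$

Define a linear map, a norm and a *label* by
$$F_D(z)=\left(\frac{z_1-p_1\ell(z)}{q_1(D)},\dots,\frac{z_{d-1}-p_{d-1}\ell(z)}{q_{d-1}(D)},\ \frac{\ell(z)}D\right),$$
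$$\|z\|_D=\|F_D(z)\|_\infty,\qquad L_D(z)=\lfloor F_D(z)\rfloor\in\mathbb Z^d,$$
where the floor is taken coordinatewise. The norm $\|z\|_D$ is nonincreasing in $D$. We use three further facts.

**(F1)** *Every nonzero $z\in\Lambda_D$ has $\|z\|_D\ge1$.*

Indeed, either $|\ell(z)|\ge D$, or $\ell(z)=0$ and $|z_i|\ge q_i(D)$ for some $i<d$.

**(F2)** *If $M\le D$ are scales, then $L_D$ takes each value at exactly $V(D)/V(M)$ points of $\Lambda_M$.*

Fixing the label confines $\ell(z)$ to $D$ consecutive integers. Given $\ell(z)$, it confines each $z_i$ with $i<d$ to $q_i(D)$ consecutive integers. So each fibre of $L_D$ in $\mathbb Z^d$ meets each coset of $\Lambda_D$ exactly once.

**(F3)** *Every sampler satisfies $\mathbb P(T\le tD,\ \|Z\|_D>5t)\le 2de^{-t}$ for all $t>0$.*

Apply Lemma 4 and Markov's inequality with $\theta=\pm1/q_i(D)$, for each $i<d$. Since $q_i(D)^2\ge p_iD/4$, we have $\theta^2p_iT\le4t$ whenever $T\le tD$.

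The *plain sampler* at scale $D$ chooses $t$ uniformly from $\{D,\dots,2D-1\}$ and takes all $d^t$ patterns whose domain is a fixed $t$-set. Denote its output by $W_D$. It has cost at most $3D$, since $e^{2/3}<2$.

**Lemma 6.** *There are $c_0,C_0>0$, depending only on $d$, such that for all scales $D$ and all $y\in\mathbb Z^d$,*
$$\mathbb P(W_D=y)\le \frac{C_0}{V(D)},\qquad \mathbb P(W_D\in y+\Lambda_D)\ge \frac{c_0}{V(D)}.$$

*Proof.* Each possible output $y$ has probability $\mu(y)/D$. For $D\le t<2D$ we have $q_i(D)\le\sqrt{1+p_it}\le4q_i(D)$. So the first bound follows from Lemma 5.

For the second, choose $y'\in y+\Lambda_D$ with $t=\ell(y')\in[D,2D)$ and
$$p_it-q_i(D)<y'_i\le p_it\qquad(i<d).$$
If $p_it<1$, then $q_i(D)=1$ and $y_i'=0$. Otherwise $q_i(D)\le\sqrt{p_it}\le p_it$. In both cases $y'_i\ge0$ and $|y_i'-p_it|\le\sqrt{p_it}$. Also $y'_d\ge p_dt>0$. Now apply the lower bound of Lemma 5 to $y'$. ∎

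**Definition.** A scale $M$ is *$K$-correctable* if, for every coset of $\Lambda_M$ in $\mathbb Z^d$, there is a sampler of cost at most $KM$ whose output lies in that coset almost surely. We call these samplers *correctors*.

The following proposition is the core of the paper.

**Proposition 7.** *There are powers of two $K,Q\geq2$, depending only on $d$, such that all the scales $1,Q,Q^2,\dots$ are $K$-correctable.*

Suppose that $M$ is $K$-correctable, and fix one corrector for each coset. Let $\nu$ be the sum of the laws of their outputs. It is a measure on $\mathbb Z^d$ of total mass $V(M)$.

Given a sampler with output $W$ and a coset $\Gamma$ of $\Lambda_M$, we *round $W$ to $\Gamma$* by running next the corrector for the coset $\Gamma-W$. The combined output $Y$ lies in $\Gamma$, and
$$\mathbb P(Y=y)=\sum_{u\in\mathbb Z^d}\nu(u)\,\mathbb P(W=y-u)\qquad(y\in\Gamma). \tag{4}$$
Indeed, when $W=y-u$ we use the corrector for $u+\Lambda_M$, which outputs $u$ with probability $\nu(u)$.

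**Lemma 8.** *Let $K\ge1$, let $M$ be $K$-correctable, and let $D\ge KM$ be a scale. Let $Y$ be $W_D$ rounded to a coset $\Gamma$ of $\Lambda_M$. This sampler has cost at most $4D$. Moreover, for all $y\in\Gamma$ and $H>0$:*

1. $\mathbb P(Y=y)\le C_0V(M)/V(D)$;
2. $\mathbb P(Y\in y+\Lambda_D)\ge c_0V(M)/V(D)$;
3. $\mathbb P(\|Y\|_D>H)\le4de^{-H/20}$.

*Proof.* The cost is at most $3D+KM\le4D$. Parts 1 and 2 follow from (4) and Lemma 6; note that $y+\Lambda_D\subseteq\Gamma$. For part 3, put $t=H/5$ and combine (F3) with $\mathbb P(\ell(Y)>tD)\le2e^{-t/4}$. ∎

It will be essential that the constants in Lemma 8 do not depend on $K$.

## 4. Colouring words with a hole

The next lemma combines two known devices. One is the sign of a permutation, used for words with distinct letters in [9]. The other is the "highest differing binary digit" function, familiar from shift graphs and the Erdős–Hajnal stepping-up lemma.

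**Lemma 9.** *Let $k,H$ be positive integers with $k\le2^H$, and let $\Sigma$ be a countable alphabet. Consider the words of length $k$ over $\Sigma\cup\{*\}$ in which $*$ occurs exactly once and each letter of $\Sigma$ occurs at most $H$ times. These words can be coloured with $2(H^3+1)$ colours so that exchanging $*$ with any other entry always changes the colour.*

*Proof.* Number the positions $0,\dots,k-1$, and write them with $H$ binary digits. For $x\neq y$, let $\delta(x,y)\in[H]$ be the highest place in which $x$ and $y$ differ. If $x<y<z$, then $y$ has digit $1$ in place $\delta(x,y)$ and digit $0$ in place $\delta(y,z)$. Hence
$$\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}. \tag{5}$$

The *signature* of a nonempty set $P=\{x_1<\dots<x_j\}$ of positions is the sequence
$$\sigma(P)=\big(\delta(x_1,x_2),\dots,\delta(x_{j-1},x_j)\big).$$
By (5), deleting one element from a set of size at least two deletes one entry from its signature.

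Form a graph on the sequences over $[H]$ of length less than $H$. Join two distinct sequences if both can be obtained from a common sequence by deleting one entry. A neighbour of a given sequence is specified by an insertion position, an inserted symbol and a deletion position. So all degrees are at most $H^3$, and the graph has a proper colouring $\varphi$ with values in $\mathbb Z/(H^3+1)\mathbb Z$.

Order $\Sigma\cup\{*\}$ linearly. For a word $\omega$, let $\operatorname{inv}(\omega)$ be the number of pairs $i<j$ with $\omega_i>\omega_j$. Let $P_v(\omega)$ be the set of positions of the letter $v$. Give $\omega$ the colour
$$\Big(\operatorname{inv}(\omega)\bmod2,\ \ \sum_{v\in\Sigma\text{ occurring in }\omega}\varphi\big(\sigma(P_v(\omega))\big)\Big).$$

Let $\omega'$ arise from $\omega$ by exchanging $*$ with an occurrence of $v$. Let $S=\{u_0<\dots<u_j\}$ be the set of positions holding $v$ or $*$, so that $j\le H$. By symmetry, assume that $*$ is at $u_s$ in $\omega$ and at $u_t$ in $\omega'$, with $s<t$.

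*Case $t=s+1$.* Every entry between the exchanged positions differs from both $v$ and $*$. Each such entry therefore contributes an even change to $\operatorname{inv}$. Entries outside this interval contribute no change, and the exchanged pair contributes $\pm1$. So the first component of the colour changes.

*Case $t\ge s+2$.* The signatures of $P_v(\omega)=S\setminus\{u_s\}$ and $P_v(\omega')=S\setminus\{u_t\}$ both arise from $\sigma(S)$ by deleting one entry. Their $(s+1)$-st entries are $\delta(u_{s+1},u_{s+2})$ and $\delta(u_s,u_{s+1})$, which differ by (5). So the two signatures are adjacent and have different values of $\varphi$. The positions of all other letters are unchanged. Hence the second component of the colour changes. ∎

## 5. Proof of Proposition 7

Let $R$ be a power of two, sufficiently large in terms of $d$ alone. Put
$$K=R^{d^2+1},\qquad Q=R^dK^{d+1},\qquad J=d(d^2+1)+1,\qquad H=(\log_2R)^2.$$

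**Lemma 10.** *Suppose that $M$ is $K$-correctable, and let $M'=QM$. For every coset $\Gamma'$ of $\Lambda_{M'}$ there is a sampler of cost at most $4(J+1)M'$ whose output lies in $\Gamma'$ with probability at least $8(J+1)/K$.*

*Proof.* Set $D_0=M$, and for $1\le g\le J$ set
$$D_g=R^{g-1}KM,\qquad k_g=\frac{V(D_g)}{V(D_{g-1})}.$$
Then $D_J=K^{d+1}M$ and $M'=R^dD_J$. By (3), the $k_g$ are integers greater than $1$, with $k_1\le K^d$ and $k_g\le R^d$ for $g\ge2$. Therefore, for large $R$,
$$k_gD_g\le M',\qquad k_g\le K^d\le2^H\qquad(1\le g\le J). \tag{6}$$

**Step 1: blocks and candidates.** Take the following independent samplers, called *blocks*, on pairwise disjoint ground sets:

- one *main block*, which is $W_{M'}$ rounded to the coset $\Gamma=\Gamma'+\Lambda_M$;
- for each $g\in[J]$, a *row* of $k_g$ blocks, each of which is $W_{D_g}$ rounded to $\Lambda_M$.

Lemma 8 applies to every block. Draw the partitions of all the blocks.

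A *candidate* is specified by choosing one block in each row, called its *hole* in that row, and one pattern from the partition of every remaining block, including the main block. We also regard the candidate as a pattern, namely the union of the chosen patterns.

For each row $g$, a candidate defines a word $\omega^{(g)}$ of length $k_g$ over $\mathbb Z^d\cup\{*\}$. The entry at the hole is $*$. The entry at any other block is $L_{D_{g-1}}(y)$, where $y$ is the type of the pattern chosen in that block. Call the candidate *good* if:

- **(G1)** its type lies in $\Gamma'$;
- **(G2)** for each $g$, every pattern chosen in row $g$ has a type $y$ with $\|y\|_{D_g}\le H$;
- **(G3)** for each $g$, no letter occurs more than $H$ times in $\omega^{(g)}$.

**Step 2: the weight of the good candidates.** Fix the holes. The expected total weight of the good candidates with these holes equals the probability that the independent outputs of the remaining blocks satisfy (G1)–(G3).

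By Lemma 8(3) and (6), condition (G2) fails with probability at most $4dJK^de^{-H/20}$.

By (F2) and Lemma 8(1), a block in row $g$ receives any given letter with probability at most
$$\frac{V(D_{g-1})}{V(M)}\cdot\frac{C_0V(M)}{V(D_g)}=\frac{C_0}{k_g}.$$
So (G3) fails with probability at most
$$\sum_{g=1}^J\binom{k_g}{H+1}\Big(\frac{C_0}{k_g}\Big)^H\le \frac{JK^dC_0^H}{(H+1)!}.$$
Both failure bounds tend to $0$ as $R\to\infty$, because $K$ is a fixed power of $R$ and $H=(\log_2R)^2$. For large $R$, conditions (G2) and (G3) therefore hold together with probability at least $1/2$.

These two conditions do not involve the main block. Condition on the outputs of the remaining blocks in the rows, and let $z\in\Lambda_M$ be their sum. Then $\Gamma'-z$ is a coset of $\Lambda_{M'}$ contained in $\Gamma$. By Lemma 8(2), condition (G1) has conditional probability at least $c_0V(M)/V(M')$.

There are $\prod_gk_g=V(D_J)/V(M)$ choices of holes. Hence, by (3), the expected total weight of all good candidates is at least
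$$\frac{c_0}2\cdot\frac{V(D_J)}{V(M')}\ \ge\ \frac{c_0}{2}\,R^{-d^2}. \tag{7}$$

**Step 3: colouring the good candidates.** Put $B=2JH+1$. The colour of a good candidate consists of:

- **(C1)** the class of its type modulo the lattice $B\Lambda_{M'}$;
- **(C2)** for each $g$, the sum of the entries of $\omega^{(g)}$ other than $*$, reduced modulo $B$ in each coordinate;
- **(C3)** for each $g$, the colour of $\omega^{(g)}$ given by Lemma 9.

Lemma 9 applies by (G3) and (6). By (G1), there are $B^d$ possibilities for (C1). So the number of colours is at most
$$N=B^{d(J+1)}(2H^3+2)^J=(\log R)^{O_d(1)}.$$

*Claim. Any two distinct good candidates of the same colour conflict.*

Suppose that $\alpha$ and $\beta$ are such candidates and do not conflict. Distinct patterns of one partition conflict. So $\alpha$ and $\beta$ choose the same pattern in every block that is a hole for neither of them.

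Let $\Delta_g$ be the total type of $\alpha$ in row $g$ minus that of $\beta$. If their holes in row $g$ coincide, then $\Delta_g=0$. Otherwise $\Delta_g=y_g-y_g'$, where $y_g$ is the type of the pattern of $\alpha$ in the hole of $\beta$, and $y'_g$ is the type of the pattern of $\beta$ in the hole of $\alpha$. In either case, (G2) gives
$$\|\Delta_g\|_D\le2H\qquad\text{for all scales }D\ge D_g. \tag{8}$$

The vector $\sum_g\Delta_g=\tau(\alpha)-\tau(\beta)$ lies in $B\Lambda_{M'}$ by (C1). By (8), its norm $\|\cdot\|_{M'}$ is at most $2JH<B$. By (F1), it is zero.

Since $\alpha\ne\beta$, their holes differ in some row. Let $g$ be the largest index of such a row. Then $y_g-y_g'=-\sum_{h<g}\Delta_h$, so (8) gives
$$\|y_g-y'_g\|_{D_{g-1}}\le2JH .$$
As $2JH$ is an integer, the letters $L_{D_{g-1}}(y_g)$ and $L_{D_{g-1}}(y_g')$ differ by at most $2JH<B$ in each coordinate. The words of $\alpha$ and $\beta$ in row $g$ agree outside the two holes. So (C2) shows that these two letters are congruent modulo $B$, and hence they are equal.

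It follows that the two words differ exactly by exchanging $*$ with one entry. This contradicts (C3) and proves the claim.

**Step 4: completing to a partition.** By (7), there is a colour whose good candidates have expected total weight at least
$$\frac{c_0}{2N}\,R^{-d^2}=\frac{c_0R}{2N}\cdot\frac1K\ \ge\ \frac{8(J+1)}K. \tag{9}$$
The last inequality holds for large $R$, because $N$ is polylogarithmic in $R$. Fix this colour, and call its good candidates *selected*.

A *full pattern* is a union of one pattern from every block. The full patterns form a partition. By Lemma 8 and (6), the corresponding sampler has cost at most
$$4M'+\sum_{g=1}^J4k_gD_g\le4(J+1)M'.$$

A full pattern either extends a given candidate or conflicts with it. The partition in each hole has total weight $1$, so the weight of a candidate equals the total weight of the full patterns extending it. By the claim, no full pattern extends two selected candidates.

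For each selected candidate, replace all the full patterns extending it by the candidate itself. The result is again a partition. The replacement only moves weight from patterns to their restrictions, so the cost bound still holds. By (G1) and (9), the output of this sampler lies in $\Gamma'$ with probability at least $8(J+1)/K$.

All the conditions imposed on $R$ involve only $d$, $c_0$ and $C_0$. Thus $R$ depends only on $d$. ∎

*Proof of Proposition 7.* The scale $1$ is $K$-correctable: since $\Lambda_1=\mathbb Z^d$, we may use the partition consisting of the empty pattern. Suppose that $M$ is $K$-correctable. We show that $M'=QM$ is also $K$-correctable. Put
$$s=4(J+1)M',\qquad \rho=\frac{8(J+1)}K\le1,\qquad \theta=\frac{\rho}{2s}=\frac1{KM'}.$$

Given a coset $\Gamma'$ of $\Lambda_{M'}$, run samplers in succession as follows. If the outputs so far have sum $z$, run the sampler of Lemma 10 for the coset $\Gamma'-z$. Stop if its output lies in that coset, and otherwise repeat. Each trial succeeds with conditional probability at least $\rho$. So the procedure stops almost surely and defines a sampler with output in $\Gamma'$.

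It remains to bound its cost. The length $T$ of a single trial has cost at most $s$. By convexity,
$$\mathbb E\,e^{\theta T}\le1+\frac\rho2\big(\mathbb E\,e^{T/s}-1\big)\le1+\frac\rho2 .$$
Let $T_j$ be the total length of the first $j$ trials, where trials after stopping have length $0$. We show by induction on $j$ that $\mathbb E\,e^{\theta T_j}\le2$ for every target coset. This is clear for $j=0$.

For the induction step, let $T$ be the length of the first trial, and let $S$ be the event that it succeeds. After a failure, the remaining procedure is the same procedure for a translated coset. Hence
$$\mathbb E\,e^{\theta T_{j+1}}\le\mathbb E\big[e^{\theta T}(2-\mathbf 1_S)\big]\le2\,\mathbb E\,e^{\theta T}-\mathbb P(S)\le2 .$$
By monotone convergence, the whole procedure has cost at most $1/\theta=KM'$. ∎

## 6. Proof of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Conflict of patterns is invariant under permuting the values in $[d]$. So we may assume that $a_d$ is the largest entry of $a=(a_1,\dots,a_d)$. Put $p=a/n$, and let $K,Q$ be given by Proposition 7. Below, $c',c''$ are positive constants depending only on $d$.

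There are only finitely many types with $n<16dK$, and $m(a)\ge1$ for each of them. So assume that $n\ge16dK$. Let $M$ be the largest power of $Q$ with $KM\le n/(16d)$. Then $M$ is $K$-correctable and $M>n/(16dKQ)$. Since $q_i(M)\ge\frac12\sqrt{p_iM}$, we get
$$V(M)\ge c'\,n\prod_{i<d}\sqrt{a_i}. \tag{10}$$

Choose $t_0=t_0(d)$ with $2e^{-t_0/K}+2de^{-t_0}\le1/4$. Call $u\in\mathbb Z_{\geq 0}^d$ *small* if
$$u_i\le a_i/2\ \text{ for all }i\in[d],\qquad\text{and}\qquad\|u\|_M\le5t_0 .$$

Let $U$ be the output of any corrector at scale $M$. By Lemma 4, $\mathbb E\,U_i\le2p_iKM\le a_i/(8d)$. By Markov's inequality and a union bound, $U$ violates the first condition with probability at most $1/4$. By the cost bound and (F3), it violates the second with probability at most $2e^{-t_0/K}+2de^{-t_0}\le1/4$. Summing over all correctors gives
$$\nu(\{u:u\text{ is small}\})\ge V(M)/2. \tag{11}$$

Now consider the sampler that chooses $t$ uniformly from $\{1,\dots,n\}$ and takes all patterns whose domain is a fixed $t$-set. Let $W$ be its output.

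Let $u$ be small, and put $y=a-u$ and $t=\ell(y)$. Then $y\in\mathbb Z^d_{\ge0}$ and $n/2\le t\le n$. Since $p_in=a_i\ge1$ and $M\le n$, we have $q_i(M)\le\sqrt{a_i}$ for $i<d$. Therefore
$$|y_i-p_it|=|u_i-p_i\ell(u)|\le5t_0\sqrt{a_i}\le10t_0\sqrt{p_it}\qquad(i<d).$$
Lemma 5 now gives
$$\mathbb P(W=a-u)=\frac{\mu(y)}{n}\ge\frac{c''}{n\prod_{i<d}\sqrt{a_i}}. \tag{12}$$

Finally, let $Y$ be $W$ rounded to the coset $a+\Lambda_M$. By (4), (10), (11) and (12),
$$\mathbb P(Y=a)\ge\frac{V(M)}2\cdot\frac{c''}{n\prod_{i<d}\sqrt{a_i}}\ge\frac{c'c''}2 .$$
By (2),
$$m(a)\ge\frac{c'c''}{2}\,p^{-a}=\frac{c'c''}{2}\cdot\frac{n^n}{a_1^{a_1}\cdots a_d^{a_d}}.\qquad∎$$

*Proof of Corollary 3.* Fix $d$, and write $n\geq d$ as a sum $a_1+\dots+a_d$ of parts that are as equal as possible. Split $[n]$ into sets $I_1,\dots,I_d$ of these sizes. Take a largest weak system of type $(a_1,\dots,a_d)$. Replace each pattern $\alpha$ by the $\prod_ia_i!$ bijections from its domain to $[n]$ that map each $\alpha^{-1}(i)$ onto $I_i$.

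Two bijections from the same pattern conflict, since they are distinct and have the same domain. Two bijections from different patterns conflict wherever those patterns do. By Corollary 2,
$$\kappa(K_n)\ge m(a_1,\dots,a_d)\prod_ia_i!=\Omega_d\big(n^{(d-1)/2}\,n!\big).$$
Since $d$ is arbitrary, the corollary follows. ∎

**Remark.** The constant $c_d$ given by this proof is very small, and we have not tried to optimise it. We do not know whether $m(n,n)/4^n$ converges, or whether it stays bounded away from $1$.
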